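\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\hpol}{h_{\textnormal{pol}}}
\newcommand{\Sint}{S_{\textnormal{int}}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[A short proof of the rigidity of polynomial entropy]
{A Short Proof of the Rigidity of Polynomial Entropy on the Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roth, Roth and Snoha proved that the polynomial entropy of a continuous interval map is the supremum of the orders of one-way horseshoes of its iterates, and hence is an integer or infinite. We give a short, self-contained proof. Their coding argument is replaced by an induction on invariant intervals, which looks only at the first time an orbit passes from one cell of a partition to another. Neither Sharkovskii's theorem nor the theory of simple cycles is used.
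\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is about the reason why the polynomial entropy of an interval map cannot be a fraction. Let $f$ be a continuous selfmap of a compact metric space $(X,d)$. Write $\sep(n,\eps,f)$ for the largest size of a set in which any two points have orbits more than $\eps$ apart at one of the times $0,\dots,n-1$. Following Marco~\cite{Mar13}, the \emph{polynomial entropy} of $f$ is
\[
\hpol(f)=\lim_{\eps\to0}\limsup_{n\to\infty}\frac{\log\sep(n,\eps,f)}{\log n}.
\]
The values it can take depend strongly on the space.
\begin{itemize}
\item Homeomorphisms of the sphere realize every value in $[2,\infty]$, see~\cite{HL19}, and homeomorphisms of continua realize every value in $[0,\infty]$, see~\cite{RRS}.
\item Homeomorphisms of the circle~\cite{L13}, and more generally of local dendrites~\cite{DK26}, realize only $0$ and $1$.
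\item For piecewise monotone interval maps, the growth of lap numbers gives an upper bound~\cite{GC21}.
\end{itemize}

For arbitrary continuous interval maps the question was settled by Roth, Roth and Snoha~\cite[Theorem~26]{RRS}. Their \emph{rigidity theorem}, Theorem~\ref{T:rigid} below, computes $\hpol(f)$ from one-way horseshoes, much as Misiurewicz's theorem~\cite{Mis79} computes topological entropy from ordinary horseshoes. Their proof is the only one we know of. Its main part treats maps whose periodic points are all fixed. Whole trajectories are coded using four nested scales, and three uniform estimates convert a code with many blocks into a chain of so-called essential intervals. The remaining maps are handled by Sharkovskii's theorem and the existence of simple $2^n$-cycles. We replace both parts by shorter arguments.

\medskip

{\bf When all periodic points are fixed}, we use a single partition and follow an orbit only until it first changes cell. Apart from a bounded initial period, this event puts the orbit into one of finitely many invariant intervals, and in each of them the longest chain is shorter than before. The time of the event costs a factor $n$, and induction does the rest, see Proposition~\ref{P:count}. We need no estimates that are uniform over the essential intervals, and no information on the nonwandering set or on convergence of trajectories.

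\medskip

{\bf For general maps}, we show directly that every long cycle, whatever its period and pattern, produces a one-way horseshoe of large order, see Proposition~\ref{P:long}. This leaves only maps with bounded periods, and these have an iterate of the previous kind.

\medskip

The definitions and the division into these two cases come from~\cite{RRS}. So do the arguments for Theorem~\ref{T:lower} and Proposition~\ref{P:chain}, which we give in condensed form. Lemma~\ref{L:side} is classical~\cite{Cop55,Sh65}. Counting itineraries is a standard approach to polynomial entropy; see~\cite{HL19} for wandering dynamics. Lemma~\ref{L:cycle} starts from the interval used in the usual proof of Sharkovskii's theorem~\cite{BGMY}, and it adapts to arbitrary cycles the induction carried out for simple cycles in~\cite[Proposition~25]{RRS}. None of these results is assumed: the proofs below rest on compactness and the intermediate value theorem.

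\section{Terminology and Background Results}

An \emph{interval map} is a continuous map $f\colon[0,1]\to[0,1]$, and $\Fix(f)$ is its set of fixed points. The \emph{iterates} of $f$ are the maps $f^k$ with $k\geq1$. A set $E$ is \emph{invariant} if $f(E)\subseteq E$. For any $E$, the set $\Orb(E)=\bigcup_{n\geq0}f^n(E)$ and its closure are invariant. A point $x$ is \emph{non-recurrent} if $\inf_{n\geq1}d(f^n(x),x)>0$.

Given $k$ and $\eps$, uniform continuity provides $\delta>0$ such that, for all $n$,
\[
\sep(n,\eps,f^k)\leq\sep(kn,\eps,f)\leq\sep(n,\delta,f^k).
\]
As $\sep$ is nondecreasing in $n$, this gives the \emph{power rule} $\hpol(f^k)=\hpol(f)$ of~\cite{Mar13}.

\section{One-way Horseshoes}

\begin{definition}[\cite{RRS}]
Pairwise disjoint compact sets $A_1,\dots,A_\ell$ form a \emph{one-way horseshoe of order $\ell$} for $f$ if $f(A_i)\supseteq A_j$ whenever $i\leq j$, and some point of $A_\ell$ is non-recurrent.
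\end{definition}

Let $S(f)$ be the supremum of the orders of one-way horseshoes of all iterates of $f$. For an interval map, let $\Sint(f)$ be the same supremum taken over horseshoes made of closed intervals. Empty suprema are $0$. Clearly $\Sint(f)\leq S(f)$.

\begin{thm}[{\cite[Theorem~8]{RRS}}]\label{T:lower}
Every continuous selfmap $f$ of a compact metric space satisfies $S(f)\leq\hpol(f)$.
\end{thm}

\begin{proof}
By the power rule it is enough to consider a one-way horseshoe $A_1,\dots,A_\ell$ of $f$ itself. Let $x\in A_\ell$ be non-recurrent. Take $\eps>0$ smaller than $\inf_{n\geq1}d(f^n(x),x)$ and than the distances between the sets $A_i$. For any integers $0=t_0<t_1<\dots<t_\ell<n$, taking successive preimages of $x$ gives a point $y$ with
\[
f^{t_\ell}(y)=x\qquad\text{and}\qquad f^t(y)\in A_i\quad\text{for }t_{i-1}\leq t<t_i,\ \ 1\leq i\leq\ell.
\]
Compare the orbits obtained from two different tuples. If the tuples have different last entries, the orbits are more than $\eps$ apart at the later of these two times. Otherwise they lie in different sets $A_i$ at some time before $t_\ell$. Hence $\sep(n,\eps,f)\geq\binom{n-1}{\ell}$, and $\hpol(f)\geq\ell$.
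\end{proof}

\section{Rigidity on the Interval}

\subsection{Maps of Sharkovskii type 1}

An interval map is of \emph{(Sharkovskii) type 1} if each of its periodic points is fixed. In this subsection and the next, $f$ is such a map.

\begin{lem}[Same-side rule]\label{L:side}
Let $n\geq1$. If $f(x)>x$ then $f^n(x)>x$, and if $f(x)<x$ then $f^n(x)<x$.
\end{lem}

\begin{proof}
By symmetry suppose $f(x)>x$, and let $J$ be the component of $[0,1]\setminus\Fix(f)$ containing $x$. Since $J$ contains no periodic point, $f^n(y)-y$ has constant sign on $J$. If $0\in J$, we see that the sign is positive by taking $y=0$. Otherwise $\inf J$ is fixed, and for $y\in J$ close enough to it we have $y<f(y)<\dots<f^n(y)$, all in $J$.
\end{proof}

\begin{definition}[\cite{RRS}]
An \emph{essential interval} is a component $I=(a,b)$ of $[0,1]\setminus\Fix(f)$ whose endpoints are both fixed. It is an \emph{up} interval with \emph{source} $a$ if $f(x)>x$ on $I$, and a \emph{down} interval with source $b$ if $f(x)<x$ on $I$. Distinct essential intervals $I_1,\dots,I_\ell$ form a \emph{chain of length $\ell$} if $I_{i+1}\subseteq\Orb(I_i)$ for each $i<\ell$.
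\end{definition}

For an essential interval $I$ we have $f(I)\supseteq I$, so $\Orb(I)$ is an interval. In a chain, invariance of $\Orb(I_i)$ gives $I_j\subseteq\Orb(I_i)$ for all $j>i$. Let $L(f)$ be the supremum of the lengths of chains.

\begin{thm}[{\cite[Theorem~11]{RRS}}]\label{T:type1}
If $f$ is of type 1, then $\hpol(f)=L(f)=S(f)=\Sint(f)$.
\end{thm}

\begin{proof}
We have $L(f)\leq\Sint(f)\leq S(f)\leq\hpol(f)\leq L(f)$. The third inequality is Theorem~\ref{T:lower}. The first and the last are Propositions~\ref{P:chain} and~\ref{P:count} below.
\end{proof}

\begin{prop}\label{P:chain}
If $f$ is of type 1, then $L(f)\leq\Sint(f)$.
\end{prop}

\begin{proof}
Given a chain $I_1,\dots,I_\ell$, let $A_i$ be the closed interval between the source and the midpoint of $I_i$. We show that $A_1,\dots,A_\ell$ is a one-way horseshoe for all high iterates of $f$.

Fix $i$. By symmetry let $I_i=(a,b)$ be an up interval. We have $f(A_i)\supseteq A_i$, and the same-side rule gives $f^n(A_i)=[a,z_n]$, where $z_n$ is nondecreasing with some limit $z$. The point $z_0$ has a preimage $x\in(a,z_0)$. This point of $A_i$ is non-recurrent, since $f^n(x)\geq z_0$ for all $n\geq1$.

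The interval $[a,z]$ is invariant, so $f(z)\leq z$, which forces $z\geq b$. Thus $\Orb(I_i)\subseteq[a,z]$. For $j>i$ it follows that $I_j\subseteq[b,z]$, so $A_j\subseteq[b,z]$ is disjoint from $A_i$. It remains to see that $z_n\geq\max A_j$ for large $n$. This is clear unless $\max A_j=z$. In that case $I_j$ is a down interval, so $f(y)\leq y$ on $A_j$. Choose $n$ with $z_n\in A_j$. Then $f\leq z_{n+1}$ both on $[a,z_n]$ and on $[z_n,z_{n+1}]$. So $[a,z_{n+1}]$ is invariant, and $z_{n+1}=z$.
\end{proof}

\subsection{An induction on invariant intervals}

The induction needs one lemma, which says where non-fixed points with an infinite past come from.

\begin{lem}\label{L:past}
Let $f$ be of type 1 and let $Y$ be a closed invariant interval. Every non-fixed point $x$ of $Z=\bigcap_{t\geq0}f^t(Y)$ lies in $\Orb(I)$ for some essential interval $I\subseteq Y$.
\end{lem}

\begin{proof}
By compactness $f(Z)=Z$, so there are points $x_0=x,x_1,x_2,\dots$ of $Y$ with $f(x_{k+1})=x_k$. None of them is fixed. Let $p$ and $q$ be the least and the greatest fixed point in $Y$. It suffices to find some $x_k$ in $[p,q]$.

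Suppose there is none. Points of $Y$ to the left of $p$ move right, and those to the right of $q$ move left. By the same-side rule, the terms $x_k<p$ decrease with $k$ and the terms $x_k>q$ increase with $k$. So the sequence has one or two limit points, all in $Y\setminus[p,q]$. They form a finite invariant set, so one of them is periodic and therefore fixed. This contradicts the choice of $p$ and $q$.
\end{proof}

\begin{prop}\label{P:count}
If $f$ is of type 1, then $\hpol(f)\leq L(f)$.
\end{prop}

\begin{proof}
Fix $\eps>0$. The boundary of the closed set $\Fix(f)$ is nowhere dense. So we can partition $[0,1]$ into intervals shorter than $\eps$, say $m$ of them, using cut points outside this boundary. Call these intervals \emph{cells}, and let
\[
K=\overline{\{x:\ x\text{ and }f(x)\text{ lie in different cells}\}}.
\]
A fixed point is interior either to a cell or to $\Fix(f)$. In both cases the points near it do not change cell, so $K$ \emph{contains no fixed point}.

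The \emph{$n$-itinerary} of $x$ is the list of the cells containing $x,f(x),\dots,f^{n-1}(x)$. Let $N_n(E)$ be the number of $n$-itineraries of points of $E$. Then
\begin{equation}\label{E:basic}
\sep(n,\eps,f)\leq N_n([0,1])\qquad\text{and}\qquad N_n(E)\leq m\,N_n(f(E)).
\end{equation}
Hence it is enough to prove the following for all $\ell\geq0$ and to apply it to $Y=[0,1]$.
\begin{quote}
\emph{If a closed invariant interval $Y$ contains no chain of length $\ell+1$, then $N_n(Y)=O(n^\ell)$.}
\end{quote}
We use induction on $\ell$. Put $Z=\bigcap_{t\geq0}f^t(Y)$.

\smallskip

\emph{Step 1: There is an open set $U\supseteq K\cap Z$ with $N_n(U)=O(n^{\ell-1})$.}\\
If $\ell=0$, then $K\cap Z$ is empty by Lemma~\ref{L:past}, and we take $U=\emptyset$. Let $\ell\geq1$. By compactness it suffices to find such a neighborhood for a single point $x\in K\cap Z$. By Lemma~\ref{L:past}, $x$ is on the orbit of a point $y$ of an essential interval $I=(a,b)\subseteq Y$, say an up interval. Choose $u\in(a,y)$ and put
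\[
Y'=\overline{\Orb([u,b])}\subseteq\overline{\Orb(I)}\subseteq Y.
\]
Since $b$ is fixed, $Y'$ is a closed invariant interval. By the same-side rule $\min Y'=u$, so $I\not\subseteq Y'$. On the other hand, the interval $\Orb(I)$ contains every open interval lying in its closure, and so it contains every essential interval in $Y'$. Thus any chain in $Y'$ can be lengthened to a chain in $Y$ by putting $I$ in front. The induction hypothesis gives $N_n(Y')=O(n^{\ell-1})$.

The distinct points $x$ and $f(x)$ belong to $Y'$, and by the same-side rule both are at least $y>u$. So the smaller of them is interior to $Y'$. Whichever it is, $x$ has an open neighborhood $V$ with $f(V)\subseteq Y'$. By~\eqref{E:basic}, $N_n(V)=O(n^{\ell-1})$.

\smallskip

\emph{Step 2: The first change of cell.}\\
The compact sets $K\cap f^t(Y)$ decrease to $K\cap Z$, so $K\cap f^T(Y)\subseteq U$ for some $T$. Let $x\in f^T(Y)$. If its $n$-itinerary is not one of the $m$ constant ones, let $t<n$ be the first time at which $f^t(x)$ and $f^{t+1}(x)$ lie in different cells. Then $f^t(x)\in K\cap f^T(Y)\subseteq U$. Moreover, the $n$-itinerary of $x$ is determined by $t$ and the $n$-itinerary of $f^t(x)$. Together with~\eqref{E:basic} this gives
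\[
N_n(Y)\leq m^T N_n(f^T(Y))\leq m^T\bigl(m+n\,N_n(U)\bigr)=O(n^\ell).\qedhere
\]
\end{proof}

\subsection{Long cycles}

From now on $f$ is an arbitrary interval map. We write $\conv P$ for the convex hull of $P$.

\begin{lem}\label{L:cycle}
Let $r\geq1$ and let $P$ be a cycle of $f$ of period $p>r!$. Then there are nondegenerate closed intervals $A_1,\dots,A_r\subseteq\conv P$ with disjoint interiors, and an iterate $g$ of $f$, such that $g(A_i)\supseteq A_j$ whenever $i\leq j$.
\end{lem}

\begin{proof}
We use induction on $r$, for all maps at once. Let $a$ be the largest point of $P$ with $f(a)>a$, let $b$ be the next point of $P$, and put $M=[a,b]$. Then $f(a)\geq b$ and $f(b)\leq a$. So the images of $M$ increase, and since they pick up the whole orbit of $a$,
\begin{equation}\label{E:middle}
f^n(M)\supseteq\conv P\qquad\text{for all }n\geq p.
\end{equation}
The \emph{side sequence} of $x\in P$ records, for each $n\geq0$, whether $f^n(x)\leq a$ or $f^n(x)\geq b$. The side sequences are the shifts of one nonconstant periodic sequence. Let $k\geq2$ be its least period. Then there are exactly $k$ side sequences, and the points sharing any one of them form a cycle of $f^k$ of period $p/k$.

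Suppose $k>r$, as is always the case when $r=1$. Then at least $r$ pairs of neighboring points of $P$ have different side sequences. Let $A_1,\dots,A_r$ be the intervals spanned by $r$ such pairs. Each $A_i$ has an image containing $M$, so by~\eqref{E:middle} all its high images contain $\conv P$. Any high iterate of $f$ serves as $g$.

Suppose $k\leq r$. Let $Q$ be one of the above cycles of $f^k$. Its period is $p/k>(r-1)!$, and $\conv Q$ misses the interior of $M$. The induction hypothesis gives intervals $A_2,\dots,A_r\subseteq\conv Q$ and an iterate $g$ of $f^k$. Put $A_1=M$ and replace $g$ by $g^p$. The coverings among $A_2,\dots,A_r$ persist because each of these intervals covers itself, and the coverings by $A_1$ follow from~\eqref{E:middle}.
\end{proof}

\begin{prop}\label{P:long}
If the periods of the cycles of $f$ are unbounded, then $\Sint(f)=\infty$.
\end{prop}

\begin{proof}
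Given $\ell\geq1$, apply Lemma~\ref{L:cycle} with $r=2\ell+1$. Keep every second interval from left to right, starting with the leftmost. This leaves $\ell+1$ pairwise disjoint intervals. Call them $B_1,\dots,B_{\ell+1}$ in the order of their original indices. Since $g(B_{\ell+1})\supseteq B_{\ell+1}$, the map $g$ has a fixed point in $B_{\ell+1}$. A $g$-preimage of this point in $B_\ell$ is non-recurrent. So $B_1,\dots,B_\ell$ is a one-way horseshoe for $g$.
\end{proof}

\subsection{The rigidity theorem}

\begin{thm}[Roth, Roth and Snoha]\label{T:rigid}
Every continuous map $f\colon[0,1]\to[0,1]$ satisfies
\[
\hpol(f)=S(f)=\Sint(f).
\]
That is, $\hpol(f)$ is the supremum of the orders of one-way horseshoes of the iterates of $f$, and horseshoes made of closed intervals suffice. In particular, $\hpol(f)\in\{0,1,2,\dots\}\cup\{\infty\}$.
\end{thm}

\begin{proof}
Theorem~\ref{T:lower} gives $\Sint(f)\leq S(f)\leq\hpol(f)$, so we need only show $\hpol(f)\leq\Sint(f)$. If the periods of the cycles of $f$ are unbounded, this holds by Proposition~\ref{P:long}. Otherwise they have a common multiple $k$, and $f^k$ is of type 1. The power rule and Theorem~\ref{T:type1} then give
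\[
\hpol(f)=\hpol(f^k)=\Sint(f^k)\leq\Sint(f).\qedhere
\]
\end{proof}

\begin{rem}
The factorial in Lemma~\ref{L:cycle} is wasteful, but the rigidity theorem only needs some finite threshold. The sharp relation between periods and polynomial entropy is a separate result of~\cite{RRS}, obtained there from simple cycles.
\end{rem}

\end{document}
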